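\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\sgn}{sgn}

\title[The necessity of unbounded complexity]
{No K-theoretic invariant of bounded complexity classifies
$C^*$-algebras of real rank zero}
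\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L35; Secondary 19K35, 46L80}
\keywords{Real rank zero, ASH algebra, Total K-theory, Bockstein operations,
Classification}

\begin{document}

\begin{abstract}
Total K-theory classifies AD algebras of real rank zero, and each of its
Bockstein operations is needed. For ASH algebras of real rank zero, the total
K-theory of ideals and quotients is needed as well. We prove that no further
enlargement of bounded complexity gives a complete invariant. For every
non-empty zero-dimensional compact metrizable space $K$ we construct a unital
$\mathcal Z$-stable ASH algebra $E_K$ of real rank zero and stable rank one,
such that $E_K\cong E_L$ if and only if $K$ and $L$ are homeomorphic. For every
$k$, these algebras cannot be told apart by ordered scaled $\K_0$ together with
all continuous, stable, additive homotopy functors of $k$ ideals and all natural
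operations between them. Adding all such functors of arbitrarily many ideals
whose coefficient groups have at most $k$ generators does not help.
\end{abstract}

\maketitle

\section{Introduction}

Elliott \cite{Ell} classified the A$\mathbb T$ algebras of real rank zero by
their ordered scaled K-groups, and conjectured that this invariant is complete
for separable nuclear $C^*$-algebras of real rank zero and stable rank one. For
non-simple algebras the invariant has had to be enlarged several times. Examples
of Gong \cite{Gong} and of Dadarlat and Loring \cite{DL} forced the passage to
total K-theory,
\[
\underline{\K}(A)=\K_*(A)\oplus\bigoplus_{n\ge2}\K_*(A;\Z_n),
\]
with its order, its scale and its operations $\rho$, $\beta$, $\kappa$. Dadarlat
and Gong \cite{DG} proved that it classifies a class of real rank zero algebras
containing the AD algebras and the AH algebras of slow dimension growth. None of
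the operations can be dropped. This is due to Dadarlat and Eilers \cite{DE} for
$\beta$, to An and Liu for $\rho$ (see \cite{ALM}), and to An, Liu and Ma
\cite{ALM} for $\kappa$, although $\kappa$ is redundant when the torsion in
$\K_1$ is bounded \cite{Ei}.

Outside the Dadarlat--Gong class, total K-theory is not complete. An and Liu
\cite{AL} showed this and proposed the total Cuntz semigroup as a replacement.
An, Li and Liu \cite{ALL} introduced latticed total K-theory. Both invariants
record the total K-theory of every ideal. An, Eilers, Gong and Liu \cite{AEGL}
then proved that total K-theory already fails for approximately subhomogeneous
(ASH) algebras of real rank zero, and that there are obstructions in the total
K-theory of both ideals and quotients.

Each of these steps adds some K-groups, attached to a few ideals at a time, and
some natural maps. The question behind all of them is where the process ends:
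which groups and operations make up a complete invariant? We show that it cannot
end at any bounded level. To state this we need a notion that covers the
enlargements made so far and all others of their kind.

\begin{definition}\label{def:functor}
An \emph{$l$-tuple} $(A;\mathbf I)=(A;I_1,\dots,I_l)$ is a separable
$C^*$-algebra with $l$ ideals. A \emph{morphism} is a $*$-homomorphism that maps
the $j$-th ideal into the $j$-th ideal for each $j$. A \emph{K-theoretic functor
of arity $l$} is a functor $F$ from $l$-tuples to abelian groups such that
\begin{enumerate}[label=(K\arabic*)]
\item $F$ commutes with sequential inductive limits;
\item morphisms that are homotopic through morphisms induce the same map;
\item a corner embedding $(A;\mathbf I)\to(A\otimes\cK;\mathbf I\otimes\cK)$
induces an isomorphism;
\item $F(f+g)=F(f)+F(g)$ for morphisms $f,g$ with orthogonal ranges.
\end{enumerate}
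The \emph{rank} of $F$ is the least $r\le\infty$ such that each coefficient
group $F(\C;J_1,\dots,J_l)$, with $J_j\in\{0,\C\}$, is generated by $r$
elements. We write $\cF_k$ for the class of all K-theoretic functors that have
arity at most $k$ \emph{or} rank at most $k$.
\end{definition}

For example, $\K_j((I_1+I_2)/I_1;\Z_n)$ has arity two and rank one. The arity
remains two if $\K_j(-;\Z_n)$ is replaced by any continuous stable homology
theory, or if the subquotient is first tensored with a fixed separable nuclear
$C^*$-algebra. The ideal-related K-theory with coefficients of Eilers, Restorff
and Ruiz \cite{ERR} also consists of functors of bounded arity.

Let $V(A)$ be the Murray--von Neumann monoid. If $A$ has real rank zero, its
ideals correspond to the order ideals of $V(A)$. So an isomorphism $\alpha$
between the monoids of two such algebras induces an isomorphism $\theta$ of their
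ideal lattices.

\begin{definition}\label{def:equiv}
Let $\cF$ be a class of K-theoretic functors containing $\K_0$. Unital
$C^*$-algebras $E,E'$ of real rank zero are \emph{$\cF$-equivalent} if there are
an isomorphism $\alpha\colon V(E)\to V(E')$ with $\alpha[1]=[1]$ and
isomorphisms
\[
\gamma_F(\mathbf I)\colon F(E;\mathbf I)\longrightarrow F(E';\theta\mathbf I),
\]
one for each $F\in\cF$ and each tuple $\mathbf I$ of ideals of $E$, with the
following properties. They commute with the maps induced by inclusions of
tuples. They commute with all natural transformations between members of $\cF$,
including those defined only on nested tuples. For $F=\K_0$ they agree with
$\alpha$. Here a functor may be viewed as one of larger arity that ignores the
extra ideals.
\end{definition}

Already $\cF_1$-equivalent algebras have the same ordered scaled $\K_0$-group
and the same total K-theory of all ideals, quotients and subquotients,
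compatibly with all Bockstein operations and six-term sequences. The
Dadarlat--Gong order and the invariants of \cite{AL,ALL} are assembled from these
data and $V$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every non-empty zero-dimensional compact metrizable space $K$ there is a
unital, separable, $\mathcal Z$-stable ASH algebra $E_K$ of real rank zero,
stable rank one and decomposition rank at most two, such that for all $K$ and
$L$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_K$ and $E_L$ are $\cF_k$-equivalent for every $k\ge1$;
\item $E_K\cong E_L$ if and only if $E_K\otimes\cK\cong E_L\otimes\cK$, if and
only if $K$ and $L$ are homeomorphic.
\end{enumerate}
\end{theorem}

So a complete invariant made of K-theoretic functors must contain functors whose
arity and rank are simultaneously as large as one likes. What a bounded invariant
misses is substantial: by \cite{CG}, the homeomorphism problem in (ii) is as hard
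as the isomorphism problem for arbitrary countable structures. There is also a
purely infinite version (Corollary~\ref{cor:infinite}).

The algebras in \cite{ALM} are fields over the one-point compactification
$\alpha\N$ with simple fibers, and total K-theory distinguishes them. Our second
result shows that one ideal in each fiber is enough to make coefficients of
unbounded rank necessary.

\begin{theorem}\label{thm:oneideal}
For every $r\ge1$ there are unital ASH algebras $E^0$ and $E^1$ of real rank zero
and stable rank one that are not stably isomorphic, but are equivalent for the
class of all K-theoretic functors of rank at most $r$. Both are
$C(\alpha\N)$-algebras whose fibers have exactly one non-trivial ideal.
\end{theorem}

Both results come from a general principle, Theorem~\ref{thm:principle}: a
complete invariant must detect every non-zero class in a certain family of
ideal-related Ext groups.

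The equivalence in Theorem~\ref{thm:main}(i) depends on $k$, and we distinguish
the algebras by ideal-related KK-groups of growing arity. The theorem is
therefore no obstacle to classification by ideal-related KK-theory. It also says
nothing about unstable invariants, such as semigroups of homotopy classes of
$*$-homomorphisms, because the proof uses subtraction.

Two earlier negative results are related to ours. Toms \cite{Toms} showed that
continuous homotopy invariant functors do not classify simple nuclear
$C^*$-algebras; his examples involve a failure of $\mathcal Z$-stability. Meyer
and Nest \cite{MN2} showed that filtered K-theory fails over a star-shaped space
with four points. Their examples have non-zero boundary maps, which real rank
zero and stable rank one exclude. When the boundary maps vanish and the space is
finite, Bentmann \cite{Be} proved a universal coefficient theorem involving only
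the K-groups of ideals.

Here is the idea of the proof. Over the partially ordered set with one point
below $n$ incomparable points we find a non-zero Ext class that disappears as
soon as two of the $n$ points are merged. If $n>2^k$, any $k$ ideals fail to
separate some pair of points. We realize the class as the difference of two
explicit $*$-homomorphisms, and repeat one or the other infinitely often in an
inductive limit. This last device comes from \cite{DL,DE} and is also used in
\cite{ALM}. Real rank zero is obtained by Goodearl's method of point evaluations
\cite{Go}. One-dimensional noncommutative CW complexes were used to produce
ideals that are not K-pure in \cite{AEGL}. No classification theorem is used.

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:blocks}
constructs the building blocks and their real rank zero limits.
Section~\ref{sec:maps} defines the two gluing maps and finds the Ext classes that
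bounded invariants cannot see. Section~\ref{sec:necessity} constructs the
algebras and proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology}
Ideals are closed and two-sided. A \emph{module} over a unital $C^*$-algebra $A$
is a finitely generated projective Hilbert module $P$. Then $\End(P)$ is a corner
of a matrix algebra over $A$, and ideals of $A$ induce ideals of $\End(P)$.

By (K2) and (K3), a K-theoretic functor $F$ takes the same value on unitarily
equivalent morphisms. Hence there is a canonical map $F(\End P)\to F(A)$, which
is an isomorphism if $P$ is full. We use it without comment. A $*$-homomorphism
$f\colon A\to C\otimes\cK$ turns $P$ into a $C$-module $f_*P$ and induces a unital
map $\End(P)\to\End(f_*P)$, on which $F$ gives $F(f)$. We write $nf$ for the
direct sum of $n$ copies of $f$.

Real rank zero and stable rank one pass to inductive limits and are invariant
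under stable isomorphism. We also need the following.

\begin{proposition}[{\cite[Proposition 4]{LR}}]\label{prop:ext}
If $I$ and $E/I$ have real rank zero and stable rank one, and both boundary maps
in K-theory vanish, then $E$ has real rank zero and stable rank one.
\end{proposition}

\subsection{$C^*$-algebras over a finite space}
Throughout, $X$ is a finite connected partially ordered set. Its open sets are
the lower sets, and $U_x=\{y:y\le x\}$. A \emph{$C^*$-algebra over $X$} is a
$C^*$-algebra $A$ with ideals $A(U)$, for $U$ open, such that $U\mapsto A(U)$
preserves finite joins and meets, including the empty ones. Maps that respect
these ideals are called \emph{equivariant}.

Put $A[x]=A(U_x)/A(U_x\setminus\{x\})$. Every irreducible representation $\pi$ of
$A$ has a \emph{label} $\ell(\pi)\in X$, determined by the condition that
$\pi(A(U))\ne0$ exactly when $\ell(\pi)\in U$. The irreducible representations
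with label $x$ correspond to those of $A[x]$. Let $\C_x$ be $\C$ with its
irreducible representation labeled $x$.

We use these properties of Kirchberg's ideal-related KK-theory
\cite[Section 3]{MN1}. The bifunctor $\KK_*(X;-,-)$ is homotopy invariant, stable
and additive. It has six-term exact sequences for extensions with an equivariant
completely positive contractive section. Finally,
\begin{equation}\label{eq:point}
\KK_*(X;\C_x,A)\cong\K_*(A(U_x))\quad\text{naturally in }A.
\end{equation}

\subsection{Coefficient systems}

\begin{definition}\label{def:coeff}
A \emph{coefficient system} $M$ over $X$ consists of finite sets $W$ (generators)
and $R$ (relations), labels $\ell\colon W\sqcup R\to X$, and an integer matrix
$\partial=(\partial_{w\rho})\colon\Z^R\to\Z^W$, such that
\begin{enumerate}[label=(\roman*)]
\item $\partial_{w\rho}\neq0$ implies $\ell(w)\le\ell(\rho)$;
\item for each $x\in X$, the diagonal block of $\partial$ with label $x$ is
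injective;
\item each $x\in X$ is the label of some generator.
\end{enumerate}
For $U$ open, let $W_U$ and $R_U$ be the sets of elements with label in $U$, and
put $M(U)=\Z^{W_U}/\partial\Z^{R_U}$.
\end{definition}

By (i) and (ii), $\partial$ is injective on $\Z^{R_U}$, and so is the induced map
$\Z^{R\setminus R_U}\to\Z^{W\setminus W_U}$. Hence $M(U)\to M(X)$ is injective.
Condition (iii) can always be arranged by adding a generator together with a
relation that kills it.

For a second coefficient system $N$, let $\Ext_X(M,N)$ be the cokernel of
\[
\partial^*\colon\prod_{w\in W}N(U_{\ell(w)})\longrightarrow
\prod_{\rho\in R}N(U_{\ell(\rho)}),\qquad
(\partial^*\nu)_\rho=\sum_w\partial_{w\rho}\,\nu_w .
\]

\subsection{Comparison of inductive limits}

\begin{lemma}\label{lem:compare}
Let $(E_m,\chi^\eps_m)$, $\eps=0,1$, be inductive systems with the same separable
unital algebras and with injective unital connecting maps. Assume that the limits
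$E^\eps$ have real rank zero. Suppose that each $E_m$ has a finite family of
\emph{standard} ideals, containing $0$ and closed under sums, each generated by
projections. Suppose also that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item in both systems, the image of a standard ideal generates a standard ideal,
and every element of $E_m$ generates a standard ideal of $E_{m'}$ for large $m'$;
\item $V(\chi^0_m)=V(\chi^1_m)$;
\item $F(\chi^0_m)=F(\chi^1_m)$ for all $F\in\cF$ and all tuples of standard
ideals of $E_m$ and $E_{m+1}$ for which these maps are morphisms.
\end{enumerate}
Then $E^0$ and $E^1$ are $\cF$-equivalent.
\end{lemma}

\begin{proof}
By (b), both $V(E^0)$ and $V(E^1)$ are the limit of the same system of monoids.
This gives $\alpha$ and $\theta$. For an ideal $I$ of $E^0$, let $I_m$ be the
largest standard ideal of $E_m$ that maps into $I$. Standard ideals are generated
by projections, so $I_m$ is also the largest standard ideal that maps into
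$\theta I\subseteq E^1$. By (a), $\chi_m^\eps(I_m)\subseteq I_{m+1}$, and the
limits of the $I_m$ in the two systems are $I$ and $\theta I$. By (K1) and (c),
\[
F(E^0;\mathbf I)=\varinjlim F(E_m;\mathbf I_m)=F(E^1;\theta\mathbf I).
\]
These identifications come from the identity maps of the finite stages, and
$I\mapsto I_m$ preserves inclusions. So they have the properties required in
Definition~\ref{def:equiv}.
\end{proof}

\section{Construction of the building blocks and their limits}\label{sec:blocks}

\subsection{The building blocks}

\begin{definition}
A \emph{block} is a separable unital subhomogeneous $C^*$-algebra $C$ over $X$
such that every $C[x]$ is non-zero, every $C(U_x)$ is generated as an ideal by a
projection $g_x$, and every map $\K_*(C(U))\to\K_*(C)$ is injective.
\end{definition}

Let $M$ be a coefficient system and put $d_w=1+\sum_\rho|\partial_{w\rho}|$. Let
$D(M)$ be the algebra of all families of scalars $t_w,a^+_\rho,a^-_\rho$ and
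functions $h_w\in C([0,1],M_{d_w})$, for $w\in W$ and $\rho\in R$, such that
\begin{equation}\label{eq:boundary}
h_w(0)=t_w\oplus\bigoplus_\rho a_\rho^{\sgn\partial_{w\rho}}\,1_{|\partial_{w\rho}|},
\qquad
h_w(1)=t_w\oplus\bigoplus_\rho a_\rho^{-\sgn\partial_{w\rho}}\,1_{|\partial_{w\rho}|}.
\end{equation}
We regard $t_w$ and $a_\rho^\pm$ as characters and call them the \emph{vertices}.
Give $t_w$ and $h_w$ the label $\ell(w)$, and give $a^\pm_\rho$ the label
$\ell(\rho)$. Let $D(M)(U)$ consist of the families whose coordinates with label
outside $U$ vanish. By Definition~\ref{def:coeff}(i), this makes $D(M)$ a
$C^*$-algebra over $X$.

\begin{lemma}\label{lem:block}
Put $D=D(M)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ and $D\otimes C(\mathbb T)$ are blocks.
\item The vertices $a^+_\rho$ and $a^-_\rho$ have the same rank on every
$D$-module.
\item $\K_0(D(U)\otimes C(\mathbb T))=\K_0(D(U))\oplus M(U)$, naturally in $U$.
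\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the direct sum of the $\C_{\ell(v)}$ over all vertices $v$, and let
$Q'=\bigoplus_wM_{d_w}\otimes\C_{\ell(w)}$. There is an extension over $X$,
\begin{equation}\label{eq:nccw}
0\longrightarrow C_0((0,1),Q')\longrightarrow D\longrightarrow Q\longrightarrow0 .
\end{equation}
Linear interpolation is an equivariant completely positive contractive section.
The boundary map is the difference of the two maps $Q\to Q'$ in
\eqref{eq:boundary}. Up to an overall sign it sends $[t_w]$ to $0$ and
$[a^\pm_\rho]$ to $\pm\partial\rho$.

Let $p_w\in D$ be the projection with $t_w=1$, all other vertices $0$, and
constant functions $h$. Define $p_\rho$ in the same way with
$a^+_\rho=a^-_\rho=1$. Since $\partial$ is injective, the six-term sequence shows
that $\K_0(D(U))$ is free on the classes of the $p_w$ and $p_\rho$ with label in
$U$, and that $\K_1(D(U))=M(U)$. This gives (ii), (iii) and the injectivity
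required in (i).

Every irreducible representation with label $x$ is non-zero on some $p_w$ or
$p_\rho$ with label $x$. So the sum $g_x$ of the $p_w$ and $p_\rho$ with label in
$U_x$ generates $D(U_x)$. Finally, $D[x]\ne0$ by Definition~\ref{def:coeff}(iii).
\end{proof}

\subsection{Limits of real rank zero}

Let $C$ be a block and $\mu\ge1$ an integer. Choose a countable set of
irreducible representations that is dense in the spectrum of every $C[x]$, and
write it as an increasing union of finite sets $S_m$. For a module $P$, let
$\pi(P)$ be the finite-dimensional Hilbert space $P\otimes_\pi H_\pi$. Put
$P_1=C$, $C_m=\End(P_m)$, and
\[
P_{m+1}=P_m\oplus\bigoplus_{\pi\in S_m}
\bigl(\pi(P_m)\otimes g_{\ell(\pi)}C\bigr)^{\oplus\mu m},\qquad
\Phi_m(a)=a\oplus\bigoplus_{\pi\in S_m}(\pi(a)\otimes1)^{\oplus\mu m}.
\]
The maps $\Phi_m\colon C_m\to C_{m+1}$ are unital, injective and equivariant. Let
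$C_\infty$ be their limit, a $C^*$-algebra over $X$.

\begin{proposition}\label{prop:goodearl}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $a\in C_m$, and let $U$ be the least open set with $a\in C_m(U)$. Then
the image of $a$ generates $C_{m'}(U)$ for all large $m'$.
\item The map $U\mapsto C_\infty(U)$ is a bijection onto the set of ideals of
$C_\infty$.
\item $C_\infty$ has real rank zero and stable rank one.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $x$ be maximal in $U$. Then $a$ has non-zero image in
$C_m(U)/C_m(U\setminus\{x\})\cong C_m[x]$. So $\pi(a)\ne0$ for some $\pi$ with
label $x$ that lies in $S_{m'}$ for all large $m'$. The image of $a$ in
$C_{m'+1}$ has the direct summand $\pi(a)\otimes1_{g_xC}$, which generates
$C_{m'+1}(U_x)$. The set $U$ is the union of these $U_x$.

(ii) Surjectivity follows from (i). Injectivity holds because $\Phi_m$ is
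injective on every $C_m[x]$.

(iii) Fix $x$, and let $\bar g$ be the image of $g_x$ in $C[x]$, a full
projection. The map $C_m[x]\to C_{m+1}[x]$ has the same form as $\Phi_m$, with
$\bar g$ in place of $g_x$ and with only the representations of label $x$
remaining.

Let $q\in C_m[x]$ be a projection, let $a\in qC_m[x]q$ be non-invertible, and let
$\delta>0$. The set of $\pi$ for which $\pi(a)$, acting on the range of $\pi(q)$,
has a singular value less than $\delta$ is open and non-empty. Choose $m'$ so
large that $S_{m'}$ contains such a $\pi$ and $q$ is subequivalent to $\mu m'$
copies of $\bar g$. The image of $a$ at stage $m'+1$ is
\[
a\oplus(\pi(a)\otimes1)\oplus c .
\]
Here $1$ is the unit of $\mu m'$ copies of $\bar g$, and $c$ lies in a
finite-dimensional unital subalgebra of the remaining corner.

Move $\pi(a)$ by less than $\delta$ so that it has a kernel, and use the polar
decomposition. We find that the image of $a$ is within $2\delta$ of an element
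$u(a\oplus0_q\oplus c')$ with $u$ unitary and $c'$ invertible. If $a$ is
self-adjoint, we may take $u=1$ and $c'$ self-adjoint. Now $a\oplus0_q$ is within
$\delta$ of
\[
\begin{pmatrix}a&\delta\\ \delta&0\end{pmatrix},
\]
which is invertible, and is self-adjoint when $a$ is.

This applies at every stage, so $qC_\infty[x]q$ has real rank zero and stable
rank one. Taking $q$ full, we get the same for $C_\infty[x]$. The maps
$\K_*(C_\infty(U))\to\K_*(C_\infty)$ are injective, being limits of injective
maps. Hence all boundary maps vanish, and Proposition~\ref{prop:ext} applies
along a composition series.
\end{proof}

\section{On the gluing maps}\label{sec:maps}

\subsection{Two homomorphisms}\label{sec:two}

Fix coefficient systems $M,N$ over $X$ and a non-zero class $\eta\in\Ext_X(M,N)$,
represented by $(\eta_\rho)_{\rho\in R}$. The symbols $W,R,\partial$ refer to
$M$. Put
\[
D=D(M),\qquad C=D(N)\otimes C(\mathbb T).
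\]
By Lemma~\ref{lem:block}(iii), $N(U)$ is a natural direct summand of
$\K_0(C(U))$. The ideal $C(U)$ is generated by a projection, so $\K_0(C(U))$ is
the Grothendieck group of $V(C(U))$. Write $\eta_\rho=[q_\rho]-[q'_\rho]$ with
projections in $C(U_{\ell(\rho)})\otimes\cK$. Define equivariant
$*$-homomorphisms $D\to C\otimes\cK$ by
\[
f_0=\bigoplus_\rho\bigl(a^+_\rho\,q'_\rho\oplus a^-_\rho\,q_\rho\bigr),\qquad
f_1=\bigoplus_\rho\bigl(a^+_\rho\,q_\rho\oplus a^-_\rho\,q'_\rho\bigr).
\]
By Lemma~\ref{lem:block}(ii), $f_{0*}P\cong f_{1*}P$ for every $D$-module $P$.

\begin{lemma}\label{lem:KK}
The functor $\KK(X;D,-)$ commutes with sequential inductive limits over $X$.
There is an integer $\mu\ge2$ such that
\[
[f_1]-[f_0]\notin\mu\,\KK(X;D,C).
\]
If $2\eta=0$, then $\mu$ may be taken to be a power of $2$.
\end{lemma}

\begin{proof}
For any separable $A$ over $X$, \eqref{eq:point} and \eqref{eq:nccw} give a
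natural exact sequence
\begin{multline*}
\prod_w\K_0(A(U_{\ell(w)}))\to\prod_v\K_0(A(U_{\ell(v)}))\to\KK(X;D,A)\\
\to\prod_w\K_1(A(U_{\ell(w)}))\to\prod_v\K_1(A(U_{\ell(v)})),
\end{multline*}
where $v$ runs over the vertices. Continuity follows from the five lemma. The
sequence also shows that $\KK(X;D,C)$ is finitely generated.

Up to sign, the first map sends $(\nu_w)$ to the family with entries
$\pm\sum_w\partial_{w\rho}\nu_w$ at $a^\pm_\rho$ and $0$ at the $t_w$. For $A=C$,
the class $[f_1]-[f_0]$ is the image of the family with entries $\pm\eta_\rho$ at
$a^\pm_\rho$ and $0$ at the $t_w$. Projecting to the summands $N(U)$, we see that
$[f_1]-[f_0]$ has the same order as $\eta$. In particular it is non-zero.

In a finitely generated abelian group, no non-zero element is divisible by every
integer, and no element of order two is divisible by every power of $2$.
\end{proof}

\subsection{What a functor can see}

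\begin{definition}
A K-theoretic functor $F$ of arity $l$ is \emph{blind to $\eta$} if, for all open
sets $U^1,\dots,U^l\subseteq X$, the maps $f_0$ and $f_1$ induce the same map
\[
F\bigl(D;D(U^1),\dots,D(U^l)\bigr)\longrightarrow
F\bigl(C;C(U^1),\dots,C(U^l)\bigr).
\]
\end{definition}

Fix $F$ and $U^1,\dots,U^l$. For $A$ over $X$, abbreviate
$F(A;A(U^1),\dots,A(U^l))$ to $F(A)$. Put $G_x=F(\C_x)$. For $x\le x'$, the
identity map $\C_{x'}\to\C_x$ is a morphism. Denote the induced map
$G_{x'}\to G_x$ by $s\mapsto s|_x$.

Let $V_x$ be the intersection of those $U^j$ that contain $x$, with $V_x=X$ if
there are none. Then $U_x\subseteq V_x$. A projection in $C(V_x)\otimes\cK$
defines a morphism from $\C_x$ to $C\otimes\cK$. By (K3) and (K4) we obtain a
bilinear pairing
\[
\K_0(C(V_x))\times G_x\longrightarrow F(C),\qquad(\nu,s)\longmapsto\nu\cdot s .
\]
If $x\le x'$, $\nu\in\K_0(C(V_x))$ and $s\in G_{x'}$, then
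$\nu\cdot s=\nu\cdot(s|_x)$.

\begin{lemma}\label{lem:formula}
Let $\xi\in F(D)$, and put
$s_\rho=F(a^+_\rho)\xi-F(a^-_\rho)\xi\in G_{\ell(\rho)}$. Then
\begin{align}
\sum_\rho\partial_{w\rho}\,s_\rho|_{\ell(w)}&=0\qquad(w\in W),\label{eq:cycle}\\
F(f_1)\xi-F(f_0)\xi&=\sum_\rho\eta_\rho\cdot s_\rho .\label{eq:diff}
\end{align}
\end{lemma}

\begin{proof}
The evaluations of $h_w$ at the points of $[0,1]$ form a homotopy of morphisms
$D\to M_{d_w}\otimes\C_{\ell(w)}$. Apply $F$ to its two ends, which are given by
\eqref{eq:boundary}, and subtract. This gives \eqref{eq:cycle}. Formula
\eqref{eq:diff} follows from (K4) and the definition of $f_0$ and $f_1$.
\end{proof}

\subsection{A class that bounded invariants do not see}

For $n\ge3$, let $X_n=\{0,1,\dots,n\}$, where $0<i$ for $1\le i\le n$ and there
are no other strict inequalities.

\begin{proposition}\label{prop:star}
There are coefficient systems $M,N$ over $X_n$ and a class
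$\eta\in\Ext_{X_n}(M,N)$ of order two such that every $F\in\cF_k$ is blind to
$\eta$ whenever $2^k<n$.
\end{proposition}

\begin{proof}
Let $M$ have generators $w_0,\dots,w_n$ and relations $\rho_1,\dots,\rho_n$,
labeled by their indices, with
\[
\partial\rho_i=w_0+2w_i .
\]
Put
\[
\Lambda=\Bigl\{b\in\Z^n:\sum_ib_i=0\Bigr\},\qquad
\Lambda_i=\{b\in\Lambda:b_i=0\}.
\]
The generators of $N$ with label $0$ are a basis of $\Lambda$. For each $i\ge1$
and each $b$ in a fixed basis of $\Lambda_i$, add a generator $y_{i,b}$ and the
relation $2y_{i,b}-b$, both with label $i$. Then $N(\{0\})=\Lambda$, and every
element of $\Lambda_i$ is divisible by $2$ in $N(U_i)$. Let $\eta$ be the class
represented by
\[
\eta_{\rho_1}=(1,-1,0,\dots,0),\qquad\eta_{\rho_i}=0\quad(i>1).
\]

\emph{The class has order two.} The image of $\partial^*$ consists of the
families $(b+2z_i)_{i}$ with $b\in\Lambda$ and $z_i\in N(U_i)$. So $2\eta=0$. The
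$i$-th coordinate on $\Lambda$ extends to a homomorphism
$\lambda_i\colon N(U_i)\to\Z$ that vanishes on the $y_{i,b}$. The map
$(z_i)_i\mapsto\sum_i\lambda_i(z_i)\bmod2$ vanishes on the image of $\partial^*$
and takes the value $1$ on $(\eta_{\rho_i})_i$. So $\eta\ne0$.

\emph{Blindness.} Let $F\in\cF_k$, fix open sets $U^1,\dots,U^l$, and let
$\xi\in F(D)$. Write $s_i=s_{\rho_i}$ and $\bar s_i=s_i|_0$. By \eqref{eq:cycle},
\[
2s_i=0\quad(1\le i\le n),\qquad\sum_i\bar s_i=0 .
\]
If $b\in\Lambda_i$, then $b\cdot\bar s_i=b\cdot s_i=0$, because $b$ is divisible
by $2$ in $N(U_i)$. Hence there are $\zeta_i\in F(C)$ with
\[
b\cdot\bar s_i=b_i\zeta_i\qquad(b\in\Lambda).
\]
Since $\sum_i\bar s_i=0$, we have $\sum_ib_i\zeta_i=0$ for all $b\in\Lambda$. So
the $\zeta_i$ have a common value $\zeta$. By \eqref{eq:diff},
$F(f_1)\xi-F(f_0)\xi=\zeta$.

As $n\ge3$, for $i\ne j$ there is $b\in\Lambda_j$ with $b_i=1$. It therefore
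suffices to find $i\ne j$ with $\Lambda_j\cdot\bar s_i=0$.

Suppose that $F$ has arity at most $k$. Since $n>2^k$, two indices $i\ne j$ in
$\{1,\dots,n\}$ lie in exactly the same sets among $U^1,\dots,U^l$. Then
$U_j\subseteq V_i$, so the elements of $\Lambda_j$ are divisible by $2$ in
$\K_0(C(V_i))$. They therefore pair to zero with $s_i$.

Suppose that $F$ has rank at most $k$. Then at most $2^k$ elements of $G_0$ are
killed by $2$, so $\bar s_i=\bar s_j$ for some $i\ne j$. Hence
$\Lambda_j\cdot\bar s_i=\Lambda_j\cdot\bar s_j=0$.
\end{proof}

\subsection{A class supported on one ideal}

Now let $X=\{0<1\}$, and write $M_x=M(U_x)$. By the horseshoe lemma, every pair
$M_0\subseteq M_1$ of finitely generated abelian groups comes from a coefficient
system over $X$. Ringel and Schmidmeier \cite{RS} proved that the category of
pairs of finite $\Z/2^7$-modules is controlled wild. We need only the consequence
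that it has infinitely many non-isomorphic indecomposable objects.

\begin{proposition}\label{prop:pair}
For every $r\ge1$ there are coefficient systems $M,N$ over $\{0<1\}$ and a
non-zero $\eta\in\Ext_X(M,N)$ to which every K-theoretic functor of rank at most
$r$ is blind.
\end{proposition}

\begin{proof}
Only finitely many pairs of $\Z/2^7$-modules have $M_1$ generated by $3r$
elements. So there is an indecomposable pair $M$ of finite groups for which $M_1$
is not generated by $3r$ elements. Present it by a coefficient system, and
consider the pairs
\[
\mathsf W_x=\Z^{W_{U_x}},\qquad
\mathsf R_x=\partial\Z^{R_{U_x}}\subseteq\mathsf W_x .
\]
For each proper subpair $M'$ of $M$, let $\mathsf W'\subseteq\mathsf W$ be its
preimage. Let $N$ be the sum of the finitely many $\mathsf W'$, amalgamated over
$\mathsf R$. The sequence
\[
0\longrightarrow\mathsf R\longrightarrow N\longrightarrow
\bigoplus_{M'}M'\longrightarrow0
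\]
is exact, so $N_0\to N_1$ is injective. Let $\eta_\rho$ be the image of
$\partial\rho$ in $N_{\ell(\rho)}$.

\emph{The class is non-zero.} Otherwise $\mathsf R\to N$ extends to a map of
pairs $\mathsf W\to N$. Its composition with the natural map $N\to\mathsf W$ is
the identity on $\mathsf R$. It is then the identity on $\mathsf W$, because
$\mathsf R$ has finite index and $\mathsf W$ is torsion free. Passing to
quotients, we write $\mathrm{id}_M$ as a sum of endomorphisms with proper images.
This is impossible, since $\End(M)$ is local by Fitting's lemma.

\emph{Blindness.} Let $F$ have rank at most $r$, and use the notation of
Lemma~\ref{lem:formula}. Choose $r$ generators of $G_1$ and $r$ generators of
$G_0$, and denote them all by $\gamma_a\in G_{x_a}$. The relations in $G_1$ among
the first $r$ of them are generated by $r$ relations. The relations in $G_0$ among
the restrictions of all $2r$ are generated by $2r$ relations. Write these $3r$
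relations as
\[
\sum_a\theta_{ab}\,\gamma_a|_{x_b}=0\quad\text{in }G_{x_b},
\]
where $\theta_{ab}=0$ unless $x_b\le x_a$.

Write $s_\rho=\sum_a\sigma_{a\rho}\gamma_a|_{\ell(\rho)}$, with
$\sigma_{a\rho}=0$ unless $\ell(\rho)\le x_a$, and put
$\sigma_a=(\sigma_{a\rho})_\rho\in\Z^R$. For each $w$, equation \eqref{eq:cycle}
is a relation in $G_{\ell(w)}$, and so is a combination of the chosen relations
with $x_b=\ell(w)$. Hence there are $\tau_b\in\mathsf W_{x_b}$ such that
\[
\partial\sigma_a=\sum_b\theta_{ab}\tau_b\qquad\text{for all }a.
\]
The $3r$ elements $\tau_b$ generate a proper subpair $M'$ of $M$. Let
$\hat\tau_b\in N_{x_b}$ be the image of $\tau_b$ under the corresponding map
$\mathsf W'\to N$. Then
$\sum_\rho\sigma_{a\rho}\eta_\rho=\sum_b\theta_{ab}\hat\tau_b$ in $N_{x_a}$, and
\[
\sum_\rho\eta_\rho\cdot s_\rho
=\sum_a\Bigl(\sum_b\theta_{ab}\hat\tau_b\Bigr)\cdot\gamma_a
=\sum_b\hat\tau_b\cdot\Bigl(\sum_a\theta_{ab}\gamma_a|_{x_b}\Bigr)=0 .
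\]
By \eqref{eq:diff}, $F$ is blind to $\eta$.
\end{proof}

\section{On the necessity of unbounded complexity}\label{sec:necessity}

\subsection{Two fields over $\alpha\N$}

Return to the general setting of Section~\ref{sec:two}, and take $\mu$ from
Lemma~\ref{lem:KK}. Apply Proposition~\ref{prop:goodearl}, with this $\mu$, to
both blocks. We obtain
\[
A=\varinjlim(D_m,\Phi_m),\quad D_m=\End(P_m),\qquad\text{and}\qquad B=C_\infty .
\]
Let $\sigma=\bigoplus_v v\,g_{\ell(v)}\colon D\to C\otimes\cK$, where $v$ runs
over the vertices of $D$ and the $g_x$ are the projections of $C$. This map is
equivariant, and $\sigma(D(U))$ generates $C(U)\otimes\cK$. Put
\[
\varphi^0=\mu(f_0\oplus\sigma),\qquad
\varphi^1=f_1\oplus(\mu-1)f_0\oplus\mu\sigma .
\]
The $C$-modules $\varphi^0_*P_m$ and $\varphi^1_*P_m$ are full and isomorphic.
Identify them, and let $B_m$ be the endomorphism algebra of the induced
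$B$-module. We obtain unital equivariant maps $\varphi_m^\eps\colon D_m\to B_m$.
Define
\begin{gather*}
E_m=D_m\oplus B_1\oplus\dots\oplus B_{m-1},\qquad
E^\eps=\varinjlim(E_m,\chi^\eps_m),\\
\chi^\eps_m(d,b_1,\dots,b_{m-1})
=(\Phi_m(d),b_1,\dots,b_{m-1},\varphi^\eps_m(d)).
\end{gather*}
The \emph{standard} ideals of $E_m$ are the ideals
$D_m(U)\oplus B_1(U'_1)\oplus\dots\oplus B_{m-1}(U'_{m-1})$, for open sets
$U,U'_1,\dots,U'_{m-1}$.

\begin{proposition}\label{prop:fields}
The $E^\eps$ are unital ASH algebras of real rank zero, stable rank one and
decomposition rank at most two. The two systems satisfy the hypotheses of
Lemma~\ref{lem:compare} for the class of all K-theoretic functors that are blind
to $\eta$.
\end{proposition}

\begin{proof}
There is an extension
\begin{equation}\label{eq:field}
0\longrightarrow\bigoplus_mB_m\longrightarrow E^\eps\longrightarrow A
\longrightarrow0 .
\end{equation}
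The map $\K_*(E^\eps)\to\K_*(A)$ is onto, because each $E_m\to D_m$ splits. So the
boundary maps vanish, and Propositions~\ref{prop:ext} and~\ref{prop:goodearl}
give real rank zero and stable rank one.

The range of $\varphi^\eps_m$ lies in the first stage of the inductive system
that defines $B_m$. Hence $E^\eps$ is the closure of an increasing union of finite
direct sums of corners of matrix algebras over $D$ and $C$. These are
subhomogeneous, with spaces of irreducible representations of dimension at most
two. By \cite{Wi} their decomposition rank is at most two, and this bound passes
to the limit.

Because of the summand $\sigma$, the image of the standard ideal given by
$(U,U'_1,\dots,U'_{m-1})$ generates the one given by
$(U,U'_1,\dots,U'_{m-1},U)$. Together with parts (i) and (ii) of
Proposition~\ref{prop:goodearl}, this proves (a). Condition (b) holds because
$f_{0*}P\cong f_{1*}P$ for all $P$.

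For (c), let $D_m(U^1),\dots,D_m(U^l)$ be the first components of the given
standard ideals of $E_m$. By (K4), the difference $F(\chi^1_m)-F(\chi^0_m)$
factors through $F(\varphi^1)-F(\varphi^0)=F(f_1)-F(f_0)$, computed for the open
sets $U^1,\dots,U^l$. This is zero if $F$ is blind to $\eta$.
\end{proof}

\subsection{$E^0$ and $E^1$ are not isomorphic}

Put
\[
T(-)=\KK(X;D,-)\otimes\Z/\mu .
\]
This functor on separable $C^*$-algebras over $X$ is continuous, stable and
additive. It vanishes on the $\mu$-fold sum of any equivariant map.

For a $C^*$-algebra $E$ with compact primitive spectrum, let $Z(E)$ be the Stone
space of the Boolean algebra of clopen subsets of $\Prim E$. An isolated point $z$
of $Z(E)$ corresponds to a direct summand $E_z$ of $E$. Call an ideal
\emph{compact} if its primitive spectrum is compact.

\begin{definition}\label{def:twisted}
A point $y\in Z(E)$ is \emph{twisted} if there are a structure on $E$ of a
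$C^*$-algebra over $X$, with all $E(U)$ compact, and an element $\xi\in T(E)$,
such that $y$ is an accumulation point of the set of isolated points $z$ for
which $\xi$ has non-zero image in $T(E_z)$.
\end{definition}

This notion depends on $(X,D,\mu)$. It is preserved by isomorphisms and is
unchanged on tensoring with $\cK$. It is also unchanged on passing to a direct
summand whose Stone space contains $y$. Indeed, structures and elements restrict
to a summand, and they extend from it if the complementary summand is placed over
a single point of $X$.

By Proposition~\ref{prop:goodearl}(ii), $A$ and the $B_m$ have primitive spectrum
$X$, which is connected. So \eqref{eq:field} shows that for each central
projection of $E^\eps$, either it or its complement lies in $\bigoplus_mB_m$. Thus
$Z(E^\eps)=\alpha\N$, and $E^\eps$ is a $C(\alpha\N)$-algebra with fiber $B_m$ at
$m$ and fiber $A$ at $\infty$.

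\begin{proposition}\label{prop:twisted}
The point $\infty$ is twisted in $Z(E^1)$ and is not twisted in $Z(E^0)$.
\end{proposition}

\begin{proof}
Each connecting map of the systems defining $A$ and $B$ is the sum of a corner
inclusion and a $\mu$-fold sum. So it induces the identity of $T(D)$,
respectively $T(C)$. In particular $T(B_m)\cong T(C)$.

Let $E^1(U)$ be the ideal generated by $D(U)\subseteq D=E_1$. These ideals are
compact and make $E^1$ a $C^*$-algebra over $X$. Let $\xi$ be the class of the
inclusion $D\to E^1$. Its image in $T(B_m)\cong T(C)$ is
\[
[\varphi^1]\equiv[f_1]-[f_0]\pmod\mu ,
\]
which is non-zero for every $m$ by Lemma~\ref{lem:KK}. So $\infty$ is twisted.

Now give $E^0$ an arbitrary structure over $X$ with compact ideals. Each $E^0(U)$
is generated by finitely many projections. By Lemma~\ref{lem:compare}(a), they
are all generated by standard ideals of a single stage $E_m$. The ideal generated
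by the standard ideal $(U,U'_1,\dots,U'_{m-1})$ has image $A(U)$ in $A$, image
$B_j(U'_j)$ in $B_j$ for $j<m$, and image $B_j(U)$ in $B_j$ for $j\ge m$. Passing
to a quotient preserves joins and meets of ideals. So these standard ideals make
$E_m$ a $C^*$-algebra over $X$, and $E^0$ is the inductive limit over $X$ of the
stages from $m$ on.

By continuity, any $\xi\in T(E^0)$ comes from some $T(E_{m'})$ with $m'\ge m$. For
$j\ge m'$, the map $E_{m'}\to B_j$ factors through $\varphi^0_j$. This map is the
$\mu$-fold sum of the map induced by $f_0\oplus\sigma$, which sends $D(U)$ into
$C(U)\otimes\cK$ for every $U$ and is therefore equivariant for the new structure
too. So $\xi$ has image zero in $T(B_j)$ for all $j\ge m'$.
\end{proof}

Propositions~\ref{prop:fields} and~\ref{prop:twisted} and Lemma~\ref{lem:compare}
give the general principle.

\begin{theorem}\label{thm:principle}
Let $M,N$ be coefficient systems over a finite connected partially ordered set
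$X$, and let $0\ne\eta\in\Ext_X(M,N)$. There are unital ASH algebras $E^0$ and
$E^1$ of real rank zero and stable rank one that are not stably isomorphic, but
are equivalent for the class of all K-theoretic functors blind to $\eta$. Both are
$C(\alpha\N)$-algebras whose fibers have primitive spectrum $X$.\qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:oneideal}]
Apply Theorem~\ref{thm:principle} to the class in Proposition~\ref{prop:pair}.
\end{proof}

\subsection{One family for all $k$}

For $n\ge3$, let $E^{n,0}$ and $E^{n,1}$ be the algebras constructed from the
class in Proposition~\ref{prop:star}, with $\mu$ a power of $2$. Let $\cU$ be the
UHF algebra of type $3^\infty$.

A \emph{decorated space} is an infinite zero-dimensional compact metrizable space
$Y$ whose set $Y_0$ of isolated points is dense, together with a map
\[
(n,\eps)\colon Y_0\to\{3,4,\dots\}\times\{0,1\}.
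\]
Let $E(Y,n,\eps)$ be the $C^*$-subalgebra of
$\prod_{y\in Y_0}E^{n(y),\eps(y)}$ generated by the direct sum and by $C(Y)$,
which acts by scalars.

\begin{lemma}\label{lem:decorated}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E(Y,n,\eps)\otimes\cU$ is a unital $\mathcal Z$-stable ASH algebra of real
rank zero, stable rank one and decomposition rank at most two.
\item If $\eps(y)=\eps'(y)$ whenever $n(y)\le2^k$, then $E(Y,n,\eps)\otimes\cU$
and $E(Y,n,\eps')\otimes\cU$ are $\cF_k$-equivalent.
\item A homeomorphism that preserves decorations induces an isomorphism of the
algebras. Conversely, let $\mathcal D$ be $\cU$ or $\cU\otimes\cO_\infty$. Then
$E(Y,n,\eps)\otimes\mathcal D\otimes\cK$ determines the decorated space up to
homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $Y_0=\{y_1,y_2,\dots\}$. Choose successively finer clopen partitions of
$Y$ that together separate points, such that $\{y_1\},\dots,\{y_m\}$ are cells of
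the $m$-th partition. Then $E(Y,n,\eps)\otimes\cU$ is the limit of the algebras
\[
\Bigl(\bigoplus_{i\le m}E_m^{n(y_i)}\oplus\C^{c_m}\Bigr)\otimes M_{3^m}.
\]
Here $E^n_m$ is the $m$-th stage of $E^{n,0}$ and $E^{n,1}$, and $c_m$ is the
number of remaining cells. Apart from the matrix amplification, the connecting
maps are $\chi_m^{\eps(y_i)}$ on the $i$-th summand and unital maps on the copies
of $\C$.

The algebra is also a limit of finite direct sums of matrix algebras over the
$E^{n,\eps}$ and over $\C$, and it absorbs $\cU$. So (i) follows from
Proposition~\ref{prop:fields} and its proof.

For (ii), take as standard ideals the direct sums of standard ideals of the
summands, where both ideals of $\C$ are standard. The two systems differ only in
summands with $n(y_i)>2^k$. By Propositions~\ref{prop:star}
and~\ref{prop:fields}, Lemma~\ref{lem:compare} applies with $\cF=\cF_k$.

The first assertion of (iii) is clear. For the converse, put $E=E(Y,n,\eps)$. The
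quotient of $E$ by the direct sum is $C(Y\setminus Y_0)$. So a central projection
of $E$ agrees with a projection in $C(Y)$ in all but finitely many coordinates.
Hence $Z(E)$ is obtained from $Y$ by replacing each $y\in Y_0$ by a copy of
$\alpha\N$. The subspace of non-isolated points of $Z(E)$ is therefore $Y$. The
part of $\Prim E$ over $y\in Y_0$ has $n(y)+1$ points, which recovers $n$. By
Proposition~\ref{prop:twisted}, $\eps(y)=1$ exactly when $y$ is twisted for the
triple $(X,D,\mu)$ belonging to $n(y)$.

Tensoring with $\mathcal D\otimes\cK$ does not change the primitive spectrum. It
does not change $T$ either, because $3$ is invertible modulo $\mu$ and
$\C\to\cO_\infty$ is a KK-equivalence. So the decorated space can be read off
from $E\otimes\mathcal D\otimes\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be the disjoint union of two convergent sequences with their limits.
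Write the first sequence as $(y_n)_{n\ge3}$, with limit $z$. Define two
decorations $\omega^0$ and $\omega^1$ of $\Omega$ as follows. On the first
sequence, $\omega^\eps(y_n)=(n,\eps)$. On the second sequence, $\omega^0$ and
$\omega^1$ agree and take every possible value infinitely often.

Fix $k$, and consider the isolated points with $n\le2^k$. Each value of either
decoration occurs infinitely often among them. So some permutation of these
points preserves $n$ and carries $\omega^0$ to $\omega^1$ on them. They
accumulate only at the limit of the second sequence. Hence the permutation,
extended by the identity, is a homeomorphism $\psi_k$ of $\Omega$.

Let $\Delta$ be the Cantor set. Choose a sequence $(c_j)$ in $\Delta$ such that
every point is a cluster point of both its even and its odd terms. Put
\[
Y=(\Delta\times\{0\})\cup\bigcup_{j\ge1}\{c_j\}\times\Omega_j
\ \subseteq\ \Delta\times[0,1],
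\]
where $\Omega_j\subseteq(\frac1{j+1},\frac1j)$ is a copy of $\Omega$.

Given $K$, embed it as a closed nowhere dense subset of $\Delta$. Choose a set
$S_K$ of even numbers such that $(c_j)_{j\in S_K}$ has cluster set $K$. Decorate
the $j$-th copy of $\Omega$ by $\omega^1$ if $j\in S_K$, and by $\omega^0$
otherwise. Let $E_K$ be the tensor product of $\cU$ with the algebra of this
decorated space. By Lemma~\ref{lem:decorated}(i), it has the stated structural
properties.

(i) Fix $k$. Apply $\psi_k$ to the copies of $\Omega$ with $j\in S_L\setminus S_K$,
and $\psi_k^{-1}$ to those with $j\in S_K\setminus S_L$. The diameters of the
copies tend to zero, so this defines a homeomorphism of $Y$. It preserves $n$, and
it carries the decoration of $K$ to one that agrees with the decoration of $L$
wherever $n\le2^k$. By parts (ii) and (iii) of Lemma~\ref{lem:decorated}, $E_K$
and $E_L$ are $\cF_k$-equivalent.

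(ii) Suppose that $E_K\otimes\cK\cong E_L\otimes\cK$. By
Lemma~\ref{lem:decorated}(iii), the decorated spaces are homeomorphic. Consider
the isolated points of $Y\setminus Y_0$ that have a neighborhood in $Y$ on whose
isolated points $\eps=1$. For the decoration of $K$, they are exactly the copies
of $z$ with $j\in S_K$, and their set of accumulation points is $K\times\{0\}$. So
$K$ and $L$ are homeomorphic.

Conversely, a homeomorphism $K\to L$ extends to a homeomorphism $h$ of $\Delta$,
since both sets are closed and nowhere dense \cite{KR}. By von Neumann's lemma
\cite{Ha}, two sequences in a compact metric space with the same cluster set
become asymptotic after one of them is permuted. Apply this to the indices in
$S_K$ and $S_L$, and separately to their complements. We obtain a permutation
$\pi$ of the indices with
\[
\pi(S_K)=S_L,\qquad\operatorname{dist}(h(c_j),c_{\pi(j)})\to0 .
\]
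Extend $h$ to $Y$ by mapping the $j$-th copy of $\Omega$ identically onto the
$\pi(j)$-th. This is a homeomorphism of decorated spaces, so $E_K\cong E_L$.
\end{proof}

\begin{corollary}\label{cor:infinite}
The algebras $E_K\otimes\cO_\infty$ are purely infinite and have real rank zero.
For every $k$, they are pairwise equivalent for the class of all K-theoretic
functors of arity at most $k$. Two of them are stably isomorphic only if the
corresponding spaces are homeomorphic.
\end{corollary}

\begin{proof}
Real rank zero follows from \cite{PR}. Every ideal has the form
$I\otimes\cO_\infty$. If $F$ is a K-theoretic functor, then so is
$F(-\otimes\cO_\infty)$, with the same arity. So Theorem~\ref{thm:main}(i)
provides the lattice isomorphism and the maps $\gamma_F$.

By Cuntz's description of $\K_0$ in terms of full properly infinite projections
\cite{Cu}, the monoid $V(E_K\otimes\cO_\infty)$ is the disjoint union of the
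groups $\K_0(I)$ over the compact ideals $I$. So the maps $\gamma_{\K_0}$ for
these ideals provide $\alpha$. The last assertion follows from
Lemma~\ref{lem:decorated}(iii), as in the proof of Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
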